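\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}{\mathcal}

\title{Upper bounds for diameters of graphs of reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reiner and Roichman conjectured that the graph $G(w)$ of reduced words of a permutation or signed permutation $w$ has diameter at most $|L_2(w)|$, the number of rank-two root subsystems inverted by $w$. We prove this, with a constant factor to spare, for all but an exponentially small fraction of the elements of $S_n$ and of $W(B_n)$. For permutations we also prove a stronger conjecture of Gaetz and Gao up to an explicit count of four patterns, and we find the exact diameter for a family containing the longest element of every parabolic quotient. Both conjectures remain open in full generality.
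\end{abstract}

\maketitle

\section{Introduction}

The reduced words of an element $w$ of a Coxeter group are the vertices of a graph $G(w)$, in which an edge records one use of a Coxeter relation. Tits \cite{tits} proved that $G(w)$ is connected, and its diameter is the number of relations that may be needed to pass from one reduced word to another.

For the longest permutation $w_0$, Dehornoy and Autord \cite{DA} found the order of growth of this diameter. Reiner and Roichman \cite{RR} then showed, in types $A$ and $B$, that it equals the size of the set $L_2(w_0)$ of rank-two root subsystems; Assaf \cite{assaf} gave another proof in type $A$. For a general element $w$ of $S_n$ or $W(B_n)$, Reiner and Roichman conjectured a lower bound and the upper bound
\begin{equation}\label{eq:RR}
\diam(G(w))\le |L_2(w)|.
\end{equation}
Gaetz and Gao \cite{GG} proved the lower bound $\frac12|L_2(w)|\le\diam(G(w))$ in type $A$. Dahlberg and Kim \cite{DK} verified \eqref{eq:RR} for certain inflations, including the permutations avoiding $231$ or $312$. Our first theorem establishes \eqref{eq:RR} for almost all elements in both types.

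\begin{theorem}\label{thm:almost-all}
There is a constant $c>0$ such that, for all large $n$, all but a fraction $e^{-cn}$ of the elements $w$ of $S_n$, and of $W(B_n)$, satisfy
\[
\diam(G(w))\le (1-c)\,|L_2(w)|.
\]
\end{theorem}

This follows from an explicit inequality, Theorem~\ref{thm:criterion}, whose hypothesis concerns only the inversion set of $w$.

Write $N_p(w)$ for the number of occurrences of a pattern $p$ in $w$. Strengthening \eqref{eq:RR} and a conjecture of Dahlberg and Kim, Gaetz and Gao conjectured \cite[Conjecture 3.2]{GG} that every permutation satisfies
\begin{equation}\label{eq:GG}
\diam(G(w))\le |L_2(w)|-N_{3412}(w).
\end{equation}
Our second theorem confines any failure of \eqref{eq:GG} to four patterns. Put
\[
U(w)=N_{4132}(w)+N_{3241}(w)+N_{4213}(w)+N_{2431}(w).
\]

\begin{theorem}\label{thm:patterns}
Every permutation $w$ satisfies
\[
\diam(G(w))\le |L_2(w)|-N_{3412}(w)+\tfrac12 U(w).
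\]
In particular $\diam(G(w))\le\frac32|L_2(w)|$, and \eqref{eq:RR} holds whenever $U(w)\le 2N_{3412}(w)$.
\end{theorem}

The skew sums $\id_{a_1}\ominus\cdots\ominus\id_{a_k}$ of identity permutations are the longest elements of the parabolic quotients of $S_n$. Let $\mc C$ be the smallest family of permutations that contains these and the $321$-avoiding permutations, and is closed under direct sums and under inserting an entry that forms an inversion with every other entry.

\begin{theorem}\label{thm:exact}
Every $w\in\mc C$, and in particular every $w$ with $U(w)=0$, satisfies \eqref{eq:GG} with equality. For $w=\id_{a_1}\ominus\cdots\ominus\id_{a_k}\in S_n$ this reads
\[
\diam(G(w))=\binom{e_2}{2}-2e_3-\sum_i\binom{a_i}{2}(n-a_i)-\sum_{i<j}\binom{a_i}{2}\binom{a_j}{2},
\]
where $e_2,e_3$ are the elementary symmetric polynomials in $a_1,\dots,a_k$.
\end{theorem}

The case $a_1=\cdots=a_k=1$ is the type $A$ theorem of Reiner and Roichman. The family $\mc C$ also contains the permutations avoiding $231$ or $312$.

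\begin{remark}
We do not prove \eqref{eq:RR} or \eqref{eq:GG} for all $w$, and we do not address the diameter of $G(w_0)$ in type $D$. Section~\ref{sec:comments} explains where our arguments stop.
\end{remark}

Section~\ref{sec:background} recalls root subsystems, wiring diagrams and patterns. Section~\ref{sec:raising} shows that a wire can be raised to the top of a diagram along a geodesic of $G(w)$. In Section~\ref{sec:RR} we raise the wires in a random order, drawn from a distribution that maximizes a concave function, and prove Theorem~\ref{thm:almost-all}. In Section~\ref{sec:GG} we use four fixed orders instead and prove Theorems~\ref{thm:patterns} and~\ref{thm:exact}.

\section{Background}\label{sec:background}

\subsection{Reduced words and root subsystems}

We follow \cite{GG,RR}, and refer to \cite{BB} for Coxeter groups. Throughout, $w$ lies in $S_n$ or $W(B_n)$ and has length $\ell$. Each word $x\in\Red(w)$ puts a linear order on the inversions of $w$, one root for each letter. We identify $L_2(w)$ with the set of rank-two root subsystems all of whose positive roots are inversions of $w$ (see \cite[Lemma 2.6]{GG}), and call its elements \emph{flats}.

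The roots of a flat occur in $x$ in one of two orders, each the reverse of the other. Let $L_2(x,y)$ be the set of flats ordered differently by $x$ and $y$. A Coxeter move reverses a run of consecutive roots forming a flat, and changes the order on no other flat. Hence the distance in $G(w)$ satisfies
\[
d(x,y)\ge|L_2(x,y)|,
\]
and a path that reverses no flat twice is a geodesic of length $|L_2(x,y)|$. A word $r$ is \emph{$L_2$-accessible} if $d(x,r)=|L_2(x,r)|$ for all $x$.

\subsection{Wiring diagrams}

For $w\in S_n$, write $w_1,\dots,w_n$ in a column from top to bottom, and read a reduced word as a sequence of adjacent swaps that sorts the column. The entries are called \emph{wires}.

For $w\in W(B_n)$ the column is $w(-n),\dots,w(-1),0,w(1),\dots,w(n)$. The wires are the $2n$ nonzero entries, and $0$ is the \emph{axis}. A letter either swaps two adjacent wires $a,b$ and simultaneously $-a,-b$, or reverses a central block $b,0,-b$. In both types a word is reduced exactly when no two wires cross twice.

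Write $a\succeq b$ if $a=b$, or if $a$ both starts and ends above $b$. This partial order depends only on $w$, and two wires cross exactly when they are incomparable. The words \emph{maximal} and \emph{minimal} refer to this order. Let $N(a)$ be the set of wires crossing $a$, and put $\deg(a)=|N(a)|$. Different wires of $N(a)$ cross $a$ at different letters, so exactly $\deg(a)$ letters move $a$. A flat \emph{involves} $a$ if it contains the root of such a letter.

Deleting $a$, together with $-a$ in type $B$, turns $x\in\Red(w)$ into a reduced word $x\setminus a$ of an element $w\setminus a$ of $S_{n-1}$ or $W(B_{n-1})$. This element has length $\ell-\deg(a)$, and the order $\succeq$ on the remaining wires is unchanged.

\subsection{Permutation patterns}

An occurrence of $p\in S_k$ in $w$ is a subsequence of $w_1\dots w_n$ in the same relative order as $p$. The direct sum $u\oplus v$ and the skew sum $u\ominus v$ both list a copy of $u$ followed by a copy of $v$. The values in the copy of $v$ are the larger ones in $u\oplus v$ and the smaller ones in $u\ominus v$.

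In type $A$ the flats are the triples of pairwise crossing wires, which are the occurrences of $321$, and the pairs of crossings with no wire in common.

\section{Raising a wire}\label{sec:raising}

Let $a$ be a maximal wire. Every wire that is ever above $a$ crosses it exactly once. For $z\in\Red(w\setminus a)$, define $z^a\in\Red(w)$ as follows: first $a$ climbs to the top, then the letters of $z$ are applied below it, and then $a$ descends to its final position. In type $B$ the wire $-a$ moves symmetrically. The map $z\mapsto z^a$ sends edges to edges. For $x\in\Red(w)$ we abbreviate $(x\setminus a)^a$ to $x^a$.

A letter that does not move $a$ is a \emph{base letter}. A \emph{low pair} of $x$ is a pair $(b,E)$ in which $b\in N(a)$, $E$ is a base letter, and $a$ is below $b$ while $E$ is applied.

Moving one wire out of the way is the idea behind the accessible words of \cite{RR}, where the wire crosses all of its neighbors in the same direction. We need it for an arbitrary maximal wire. The next lemma is a version, for words, of the sweeping lemma for pseudoline arrangements (see \cite{FW}).

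\begin{lemma}\label{lem:raise}
Let $a$ be maximal and $x\in\Red(w)$. There is a path from $x$ to $x^a$ that reverses only flats involving $a$, and each of them at most once. Its length is at most the number of low pairs of $x$.
\end{lemma}

\begin{proof}
The \emph{base wires} are the wires other than $a$ in type $A$. In type $B$ they are the wires other than $\pm a$, together with the axis. Each letter moving $a$ is a \emph{step}, taking $a$ up or down past one base wire; passing the axis is the same as crossing $-a$. Each base letter reverses one or two blocks of consecutive base wires, and $a$ lies inside no such block. A maximal run of consecutive steps is monotone, since otherwise $a$ would pass the same base wire twice. So if $a$ is on top at every base letter, then $x=x^a$.

Suppose that $a$ is not on top at the base letter $E$. Let $B(E)$ be the block reversed by $E$ that contains the base wire directly above $a$, or that wire alone if it is in no such block. Call a base wire above $a$ \emph{past} if $a$ has already passed it, and \emph{future} otherwise. By maximality, $a$ will later pass every future wire. Say that $B(E)$ has $i(E)$ past and $j(E)$ future wires.

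Future wires start above $a$, and past wires start below it. Since the wires of $B(E)$ cross one another at $E$, the past ones are at the bottom of $B(E)$ just before $E$, and the future ones are at the bottom just after $E$.

Call $E$ \emph{open on the left} if it is immediately preceded by at least $i(E)$ downward steps, and \emph{open on the right} if it is immediately followed by at least $j(E)$ upward steps. If both hold, these $i=i(E)$ and $j=j(E)$ steps pass exactly the wires of $B(E)$, and we can make the replacement
\[
(\text{down})^{i}\,E\,(\text{up})^{j}\ \longrightarrow\ (\text{up})^{j}\,E\,(\text{down})^{i}.
\]
This is a Coxeter move on $2$, $3$ or $4$ letters, according as $|B(E)|$ is $1$, $2$ or $3$. It puts $a$ above $B(E)$ at the letter $E$, so the reversed flat, which involves $a$, is now ordered as in $x^a$. The move leaves $x\setminus a$ unchanged, destroys at least one low pair, and creates none. It therefore suffices to find a base letter that is open on both sides.

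Suppose that $E$ is not open on the right. The maximal run of steps after $E$ consists either of fewer than $j(E)$ upward steps, in which case put $h=0$, or of $h\ge1$ downward steps. At the end of this run there is a future wire above $a$, with exactly $h$ base wires in between. That wire has yet to be passed, so the word continues with a base letter $E'$, at which $a$ is not on top. The past wires of $B(E')$ lie directly above $a$, so $i(E')\le h$. Thus $E'$ is open on the left.

Reading the word backwards shows in the same way that a base letter which is not open on the left has an earlier base letter at which $a$ is not on top. So the first base letter at which $a$ is not on top is open on the left. Start there, and pass to the next base letter as long as the current one is not open on the right. This ends at a letter open on both sides.
\end{proof}

Now let $a_1,\dots,a_n$ be wires such that $a_i$ is maximal once $a_1,\dots,a_{i-1}$ have been deleted. Define a reduced word recursively by $r(a_1,\dots,a_n)=r(a_2,\dots,a_n)^{a_1}$, starting from the empty word. Given $x\in\Red(w)$, put $x_1=x$ and $x_{i+1}=x_i\setminus a_i$.

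\begin{cor}\label{cor:accessible}
The word $r=r(a_1,\dots,a_n)$ is $L_2$-accessible, and $d(x,r)\le\sum_i d(x_i,x_i^{a_i})$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:raise} to $a_1$, then to $a_2$ in the part of the word where $a_1$ is on top, and so on. The flats reversed at stage $i$ involve $a_i$ and none of $a_1,\dots,a_{i-1}$, so no flat is reversed twice.
\end{proof}

In type $A$, turning the diagram upside down gives the same statements for \emph{lowering} minimal wires.

\section{Reiner and Roichman's conjecture}\label{sec:RR}

Our strategy is to choose $r=r(a_1,\dots,a_n)$ at random, from a distribution depending only on $w$, and to use
\begin{equation}\label{eq:triangle}
d(x,y)\le \E\,d(x,r)+\E\,d(y,r).
\end{equation}
For $w_0$, Reiner and Roichman average over a word and its antipode. A general element has no antipodal symmetry. In its place we find weights on the maximal wires for which the cost of raising a random wire is balanced for every $x$ at once. The inequality that expresses this balance has some slack, and the slack is what proves \eqref{eq:RR}.

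\begin{defin}
A set of wires is \emph{$k$-thin} if each wire $c$ of the set has $e\succeq c$ for fewer than $k$ wires $e$ of the set, counting $c$ itself.
\end{defin}

For example, the $2$-thin sets of a permutation are its decreasing subsequences.

\begin{theorem}\label{thm:criterion}
Let $w\in S_n$ or $W(B_n)$ have length $\ell>0$. Suppose that $\deg(a)\le D$ for every wire $a$, and put $\eta=\ell/(nD)$. If $k$ is a positive integer such that every $k$-thin set has at most $\eta^2D/32$ wires, then
\[
\diam(G(w))\le |L_2(w)|-\ell\,\bigl(2^{-13}\eta^4k^2-D\bigr).
\]
\end{theorem}

\subsection{The cost of raising a wire}

Fix $x\in\Red(w)$. If $a$ and $b$ cross, let $t(a,b)\in\{1,\dots,\ell\}$ be the position in $x$ of the letter at which they do so. Among the other $\ell-1$ letters, let $H(a,b)$ be the number at which $a$ is above $b$ minus the number at which it is below. Thus
\[
H(a,b)=2t(a,b)-\ell-1\quad\text{if $a$ starts above $b$},\qquad H(b,a)=-H(a,b).
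\]
Put $H(a,a)=0$. We will use the following monotonicity repeatedly:
\begin{equation}\label{eq:monotone}
\text{if $b,b'\in N(a)$ and $b\succeq b'$, then $H(a,b')\ge H(a,b)$.}
\end{equation}
Indeed, either $a$ starts above both wires and meets $b$ first, or it starts below both and meets $b'$ first. Finally, put
\[
S_x(a)=\sum_{b\in N(a)}H(a,b).
\]

\begin{lemma}\label{lem:cost}
If $a$ is maximal, then
\[
d(x,x^a)\le\frac{\ell^2-(\ell-\deg(a))^2}{4}-\frac{S_x(a)}{2}.
\]
\end{lemma}

\begin{proof}
Let $\delta=\deg(a)=p+q$, where $p$ wires of $N(a)$ start above $a$ and $q$ start below. Consider the pairs $(b,E)$ in which $b\in N(a)$ and $E$ is a letter, other than the crossing of $a$ and $b$, at which $a$ is below $b$. There are $\frac12(\delta(\ell-1)-S_x(a))$ of them, and they include the low pairs.

If two wires of $N(a)$ start on the same side of $a$, then $a$ is below one of them while it crosses the other. This accounts for $\binom p2+\binom q2\ge\delta^2/4-\delta/2$ pairs in which $E$ is not a base letter. So there are at most $\delta\ell/2-\delta^2/4-S_x(a)/2$ low pairs, and Lemma~\ref{lem:raise} applies.
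\end{proof}

\subsection{Balanced weights}\label{sub:weights}

Let $\mc M$ be the set of maximal wires; any two of them cross. If $|\mc M|=1$, the maximal wire crosses nothing and we give it weight $1$. Assume from now on that $|\mc M|\ge2$. For a wire $c$ put $I_c=\{m\in\mc M: m\succeq c\}$, and let
\[
R=\{c: I_c\ne\mc M\},\qquad M=|R|.
\]
A maximal wire $m$ crosses $c$ exactly when $c\not\preceq m$. Hence $R$ contains $\mc M$ and all wires that cross a maximal wire. Also $R$ is closed upwards, since $e\succeq c$ implies $I_e\subseteq I_c$.

Let $\alpha$ and $\beta$ be the maximal wires that start highest and lowest. Then $\alpha$ ends lowest among the maximal wires. A wire $c$ with $c\preceq\alpha$ and $c\preceq\beta$ therefore starts and ends below all of $\mc M$. So $R\subseteq N(\alpha)\cup N(\beta)$, and
\begin{equation}\label{eq:M}
M\le\deg(\alpha)+\deg(\beta).
\end{equation}

Let $\lambda$ be a probability vector on $\mc M$ that maximizes
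\[
\sum_{c\in R}\log\lambda(I_c),\qquad\text{where }\lambda(I)=\sum_{m\in I}\lambda_m .
\]
Since $I_m=\{m\}$ for $m\in\mc M$, every $\lambda_m$ is positive. The partial derivatives are therefore all equal, and averaging them with the weights $\lambda_m$ identifies their common value:
\begin{equation}\label{eq:balance}
\sum_{c\in R,\ c\preceq m}\frac1{\lambda(I_c)}=M\qquad\text{for every }m\in\mc M .
\end{equation}
This optimization is classical. Equation~\eqref{eq:balance} is the self-consistency equation of Turnbull's estimator \cite{turnbull}, and the same kind of problem defines graph entropy \cite{CKLMS}.

\begin{ex}
For $w=3142$ we have $\mc M=\{1,3\}$, $I_2=\{1\}$ and $I_4=\mc M$. Thus $R=\{1,2,3\}$, and $\lambda_1=\frac23$, $\lambda_3=\frac13$.
\end{ex}

Define the averages
\[
\bar\delta=\sum_m\lambda_m\deg(m),\qquad \sigma(x)=\sum_m\lambda_mS_x(m).
\]
Both are zero when $|\mc M|=1$.

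\begin{prop}\label{prop:gain}
For every $x\in\Red(w)$ we have $\sigma(x)\ge0$. Suppose moreover that all degrees are at most $D$, that $\bar\delta\ge\theta>0$, and that every $k$-thin set has at most $\theta^2/(8D)$ wires. Then
\[
\sigma(x)\ge\frac{\theta^4k^2}{256D^3}-D .
\]
\end{prop}

\begin{proof}
We may assume that $|\mc M|\ge2$. Choose $c\in R$ uniformly, and then choose $m\in I_c$ with probability $\lambda_m/\lambda(I_c)$. By \eqref{eq:balance}, $m$ has distribution $\lambda$, and
\begin{equation}\label{eq:conditional}
\Prob(c\mid m)=\frac{1}{M\lambda(I_c)}\qquad\text{for }c\in R,\ c\preceq m .
\end{equation}
Let $(c',m')$ be an independent copy of $(c,m)$. By \eqref{eq:conditional}, the quantity
\[
q(m,m')=\Prob(c'\not\preceq m\mid m,m')=1-\sum_{e\in R,\ e\preceq m,\ e\preceq m'}\frac1{M\lambda(I_e)}
\]
is symmetric in $m$ and $m'$.

\smallskip\noindent\textbf{Step 1: balance.}
Since $c'$ is uniform and independent of $m$,
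\[
\sigma(x)=M\,\E\bigl[\one_{c'\not\preceq m}\,H(m,c')\bigr],\qquad \bar\delta=M\,\E\,q(m,m').
\]
Since $q$ is symmetric and $H$ is antisymmetric,
\[
\E\bigl[\one_{c'\not\preceq m}\,H(m,m')\bigr]=\E\bigl[q(m,m')H(m,m')\bigr]=0 .
\]
Subtracting, and then exchanging the two copies, gives
\begin{equation}\label{eq:sigma}
\frac{\sigma(x)}M=\E\bigl[\one_{c'\not\preceq m}\bigl(H(m,c')-H(m,m')\bigr)\bigr]
=\E\bigl[\one_{c\not\preceq m'}\bigl(H(m',c)-H(m',m)\bigr)\bigr].
\end{equation}
If $c'\not\preceq m$, then $m\ne m'$, so $m$ crosses both $m'$ and $c'$. Both integrands in \eqref{eq:sigma} are thus nonnegative by \eqref{eq:monotone}, and $\sigma(x)\ge0$.

\smallskip\noindent\textbf{Step 2: a lower bound on the slack.}
Let $V$ be the event that $c'\not\preceq m$ and $c\not\preceq m'$. Given $m$ and $m'$, the wires $c$ and $c'$ are independent, so
\begin{equation}\label{eq:V}
\Prob(V)=\E\,q(m,m')^2\ge(\bar\delta/M)^2 .
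\end{equation}

We claim that on $V$ the wires $c$ and $c'$ cross, and that $c$ starts above $c'$ exactly when $m$ starts above $m'$. By symmetry, assume that $m$ starts above $m'$. Then $m$ starts above $c'$ and crosses it, so $m$ and $c$ both end below $c'$. Also $c$ ends below $m'$ and crosses it, so $c$ starts above $m'$ and $c'$. This proves the claim.

By \eqref{eq:monotone} and antisymmetry, on $V$ both $H(m,m')$ and $H(c,c')$ lie in the interval from $H(c,m')$ to $H(m,c')$. The sum of the two integrands in \eqref{eq:sigma} is the length of this interval. It is therefore at least $2|\Delta|$, where $\Delta=t(c,c')-t(m,m')$. Hence
\begin{equation}\label{eq:slack}
\sigma(x)\ge M\,\E\bigl[\one_V\,|\Delta|\bigr].
\end{equation}

\smallskip\noindent\textbf{Step 3: $\Delta$ cannot be concentrated near zero.}
For $e\in R$, let $u(e)$ be the number of wires $f\succeq e$, all of which lie in $R$. If $c\succeq e$, then $m\in I_e$. So $\lambda(I_e)=\Prob(m\in I_e)\ge u(e)/M$, and \eqref{eq:conditional} gives $\Prob(c\mid m)\le1/u(c)$.

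The set $T=\{e\in R:u(e)<k\}$ is $k$-thin. Since $M\le2D$ by \eqref{eq:M}, we have $|T|\le\theta^2/(4M)$. Let $V'$ be the event that $V$ holds and $c,c'\notin T$. By \eqref{eq:V},
\[
\rho:=\Prob(V')\ge\frac{\theta^2}{M^2}-\frac{2|T|}{M}\ge\frac{\theta^2}{2M^2}.
\]
Given $m$ and $m'$, each pair $(c,c')$ of wires outside $T$ has probability at most $k^{-2}$. At most two pairs of wires cross at any one letter, and on $V$ the claim in Step 2 determines which member of a pair is $c$. Thus $\Prob(V'\text{ and }\Delta=j)\le2k^{-2}$ for every integer $j$.

Add to $\Delta$ an independent variable uniform on $[-\frac12,\frac12]$. On $V'$ this produces a measure on the line with mass $\rho$ and density at most $2k^{-2}$. Its first absolute moment is smallest when it fills a centered interval of length $\rho k^2/2$, and so is at least $\rho^2k^2/8$. Now \eqref{eq:slack} gives
\[
\sigma(x)\ge M\Bigl(\frac{\rho^2k^2}{8}-\frac12\Bigr)\ge\frac{\theta^4k^2}{32M^3}-\frac M2\ge\frac{\theta^4k^2}{256D^3}-D .\qedhere
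\]
\end{proof}

\subsection{Summing the gains}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Choose $a_1$ according to the weights $\lambda$ for $w$, then $a_2$ according to the weights for $w\setminus a_1$, and so on. Let $r=r(a_1,\dots,a_n)$. Fix $x\in\Red(w)$, and let $\bar\delta_i$ and $\sigma_i=\sigma(x_i)$ be the averages at stage $i$; they depend only on $x$ and $a_1,\dots,a_{i-1}$. The first terms in Lemma~\ref{lem:cost} telescope, so Corollary~\ref{cor:accessible} gives
\begin{equation}\label{eq:expected}
\E\,d(x,r)\le\frac{\ell^2}{4}-\frac12\sum_{i=1}^n\E\,\sigma_i .
\end{equation}

Put $\theta=\ell/(2n)=\eta D/2$, so that $\theta^2/(8D)=\eta^2D/32$. Deleting wires does not increase degrees or create new $k$-thin sets. By Proposition~\ref{prop:gain}, we always have $\sigma_i\ge0$, and
\[
\sigma_i\ge2^{-12}\eta^4k^2D-D\qquad\text{whenever }\bar\delta_i\ge\theta .
\]
Each letter is deleted exactly once, so $\sum_i\E\,\bar\delta_i=\ell$. The stages with $\bar\delta_i<\theta$ contribute at most $\ell/2$ to this sum, and $\bar\delta_i\le D$ at every stage. So the expected number of stages with $\bar\delta_i\ge\theta$ is at least $\ell/(2D)$, and
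\[
\sum_i\E\,\sigma_i\ge2^{-13}\eta^4k^2\ell-\ell/2 .
\]
(If the right side is negative, this follows from $\sigma_i\ge0$.) With \eqref{eq:triangle} and \eqref{eq:expected} we obtain
\begin{equation}\label{eq:pairs}
\diam(G(w))\le\binom\ell2+\ell-2^{-13}\eta^4k^2\ell .
\end{equation}

It remains to compare $\binom\ell2$ with $|L_2(w)|$. Two inversions that move no common wire form a flat of type $A_1\times A_1$, unless we are in type $B$ and both are crossings of the axis. There are at most $D$ crossings of the axis: if $a$ and $b$ both descend through it, possibly with $a=b$, then $a$ crosses $-b$. So each inversion forms a flat of type $A_1\times A_1$ with all but at most $2(D-1)$ of the others. Hence $\binom\ell2\le|L_2(w)|+\ell(D-1)$, and the theorem follows from \eqref{eq:pairs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost-all}]
Let $w$ be uniformly random, and take $D=2n$. By the product formula for the length generating function \cite[Chapter 7]{BB}, $\ell$ is a sum of $n$ independent variables. The $i$-th is uniform on $\{0,\dots,i-1\}$ in type $A$ and on $\{0,\dots,2i-1\}$ in type $B$. Hoeffding's inequality \cite{hoeffding} shows that $\ell\ge n^2/8$ outside an event of exponentially small probability. In that case $\eta\ge1/16$ and $\eta^2D/32\ge2\varepsilon n$, where $\varepsilon=2^{-13}$.

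Put $k=\lfloor\varepsilon^2n/20\rfloor$ and $j=\lceil\varepsilon n\rceil$. A $k$-thin set of more than $2\varepsilon n$ wires has a $k$-thin subset of $j$ wires which, in type $B$, all start on the same side of the axis. For a fixed choice of these $j$ starting positions, the relative order of the entries is uniform on $S_j$. The set is $k$-thin only if every entry has fewer than $k$ smaller entries before it. These $j$ counts determine an element of $S_j$, so at most $k^j$ elements qualify. The probability that such a subset exists is therefore at most
\[
2\binom nj\frac{k^j}{j!}\le2\Bigl(\frac{e^2nk}{j^2}\Bigr)^j\le2\cdot2^{-\varepsilon n}.
\]
Outside these two events, Theorem~\ref{thm:criterion} gives $\diam(G(w))\le|L_2(w)|-\ell(2^{-29}k^2-2n)$. Since $k$ grows linearly in $n$ and $|L_2(w)|\le\binom\ell2\le\ell n^2/2$, the result follows.
\end{proof}

Theorem~\ref{thm:criterion} also applies to many elements that are far from random.

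\begin{cor}\label{cor:width}
With $D$ and $\eta$ as in Theorem~\ref{thm:criterion}, suppose that every set of pairwise crossing wires has size at most $L$. If $D\ge2^{23}L^2\eta^{-8}$, then \eqref{eq:RR} holds for $w$.
\end{cor}

\begin{proof}
A $k$-thin set has no chain of $k$ wires. It is thus a union of $k-1$ antichains, and has at most $(k-1)L$ wires. Apply Theorem~\ref{thm:criterion} with $k=\lfloor\eta^2D/(32L)\rfloor+1$.
\end{proof}

For instance, fix a nonidentity permutation and replace each entry by an increasing run of $m$ consecutive values. Then $L$ and $\eta$ do not depend on $m$, so \eqref{eq:RR} holds for all large $m$.

\section{Gaetz and Gao's conjecture}\label{sec:GG}

In this section $w\in S_n$. We use four reduced words, all $L_2$-accessible by Corollary~\ref{cor:accessible}:
\begin{itemize}
\item $r_1$ is obtained by raising the wires $1,2,\dots,n$ in this order;
\item $r_2$ is obtained by lowering $n,n-1,\dots,1$;
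\item $r_3$ is obtained by raising $w_1,w_2,\dots,w_n$;
\item $r_4$ is obtained by lowering $w_n,w_{n-1},\dots,w_1$.
\end{itemize}
Gaetz and Gao \cite{GG} used $r_1$, $r_2$ and their analogues for $w^{-1}$ to prove their lower bound, by grouping the flats according to patterns. We use the same grouping for an upper bound. The additional point is that two flats on the same four wires cannot always be ordered independently.

\subsection{The upper bound}

\begin{figure}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Pattern & Flat & $r_1$ & $r_2$ & $r_3$ & $r_4$ & Total of $v_X$\\ \hline
$4321$ & $\{21,43\}$ & 21 & 43 & 21 & 43 & $6$\\
       & $\{31,42\}$ & 31 & 42 & 31 & 42 & \\
       & $\{41,32\}$ & 41 & 41 & 32 & 32 & \\ \hline
$4231$ & $\{21,43\}$ & 21 & 43 & 21 & 43 & $4$\\
       & $\{31,42\}$ & 31 & 42 & 31 & 42 & \\ \hline
$3142$ & $\{31,42\}$ & 31 & 42 & 42 & 31 & $2$\\ \hline
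$2413$ & $\{21,43\}$ & 21 & 43 & 43 & 21 & $2$\\ \hline
$2143$ & $\{21,43\}$ & 21 & 43 & 43 & 21 & $2$\\ \hline
$4312$ & $\{31,42\}$ & 31 & 42 & 31 & 31 & $\le4$\\
       & $\{41,32\}$ & 41 & 41 & 32 & 41 & \\ \hline
$3421$ & $\{31,42\}$ & 31 & 42 & 42 & 42 & $\le4$\\
       & $\{41,32\}$ & 41 & 41 & 41 & 32 & \\ \hline
$3412$ & $\{31,42\}$ & 31 & 42 & 42 & 31 & $2$\\
       & $\{41,32\}$ & 41 & 41 & 41 & 41 & \\ \hline
$4132$ & $\{41,32\}$ & 41 & 41 & 32 & 41 & $\le3$\\ \hline
$3241$ & $\{41,32\}$ & 41 & 41 & 41 & 32 & $\le3$\\ \hline
$4213$ & $\{21,43\}$ & 21 & 43 & 21 & 21 & $\le3$\\ \hline
$2431$ & $\{21,43\}$ & 21 & 43 & 43 & 43 & $\le3$\\ \hline
\end{tabular}
\caption{The flats on four wires. Here $ab$ is the crossing of the wires $a$ and $b$, and the column $r_i$ shows which crossing of the flat comes first in $r_i$.}
\label{fig:table}
\end{figure}

\begin{prop}\label{prop:four}
For every $x\in\Red(w)$,
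\[
\sum_{i=1}^4|L_2(x,r_i)|\le2|L_2(w)|-2N_{3412}(w)+U(w).
\]
\end{prop}

\begin{proof}
For a flat $X$, let $v_X$ be the number of $i$ with $X\in L_2(x,r_i)$. We must bound $\sum_Xv_X$.

The order of $X$ in $r_i$ is decided by whichever of its wires is raised or lowered first. In $r_1$ the crossings of its smallest wire come first, and in $r_2$ those of its largest wire come first. In $r_3$ the crossings of the wire that starts highest come last, and in $r_4$ those of the wire that starts lowest come last.

For an occurrence of $321$, the crossing $21$ is thus first in $r_1,r_3$ and last in $r_2,r_4$. So $v_X=2$.

Every other flat lies on four wires, which form one of the twelve patterns in Figure~\ref{fig:table}. The rules above give the columns $r_1,\dots,r_4$ of the figure. A flat on which the four words split evenly has $v_X=2$, and one on which they split three to one has $v_X\in\{1,3\}$. This gives the last column except for three patterns. In treating these, $<$ denotes the order of crossings in $x$.

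In $4312$ the wire $1$ is always above $2$, so $31<32$ and $41<42$. If both flats had $v_X=3$, then also $32<41$ and $42<31$, which is a cycle. So the total is at most $4$.

In $3421$ the wire $3$ is always above $4$, so $41<31$ and $42<32$. If both flats had $v_X=3$, then also $31<42$ and $32<41$, which is again a cycle.

In $3412$ we always have $41<42<32$, so $v_X=0$ for $X=\{41,32\}$.

The total for a pattern is therefore at most twice its number of flats, with two corrections: it is smaller by $2$ for $3412$, and it may be larger by $1$ for the four patterns counted by $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Since each $r_i$ is $L_2$-accessible,
\[
d(x,y)\le\frac14\sum_{i=1}^4\bigl(|L_2(x,r_i)|+|L_2(y,r_i)|\bigr).
\]
Now apply Proposition~\ref{prop:four}. Each occurrence counted by $U(w)$ carries its own flat, so $U(w)\le|L_2(w)|$.
\end{proof}

\subsection{Exact diameters}

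The next proposition concerns a wire that crosses all the others. For an entry at either end of $w$, such a recursion appears in \cite{DK}.

\begin{prop}\label{prop:generic}
Suppose that $a$ crosses every other wire, and let $F$ be the number of flats involving $a$. Then $\diam(G(w))=\diam(G(w\setminus a))+F$.
\end{prop}

\begin{proof}
The wire $a$ is both maximal and minimal. Write $x_a$ for the result of lowering it. The words $x^a$ and $x_a$ order all $F$ flats oppositely, and both agree with $x$ on the other flats. Lemma~\ref{lem:raise} then gives $d(x,x^a)+d(x,x_a)=F$. So one of the two routes from $x$ to $y$, through $x^a,y^a$ or through $x_a,y_a$, has length at most $F+\diam(G(w\setminus a))$.

Conversely, let $z,z'$ be at maximal distance in $G(w\setminus a)$. A path from $z^a$ to $z'_a$ reverses each of the $F$ flats. After $a$ is deleted, its other moves form a path from $z$ to $z'$.
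\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We first treat the two generating families of $\mc C$. Each of the four patterns in $U$ contains $321$, and has a wire that crosses neither member of some crossing pair. So $U(w)=0$ in both families, and Theorem~\ref{thm:patterns} gives \eqref{eq:GG}. For equality it suffices to find $x,y$ that differ on every flat except the flats $\{41,32\}$ in the occurrences of $3412$.

\emph{Case 1: $w$ avoids $321$.} Only the patterns $3142$, $2413$, $2143$ and $3412$ of Figure~\ref{fig:table} can occur, so $x=r_1$ and $y=r_2$ will do.

\emph{Case 2: $w=\id_{a_1}\ominus\cdots\ominus\id_{a_k}$.} The wires form $k$ bundles, and two wires cross exactly when they lie in different bundles. Choose a reduced word for $w_0\in S_k$. There is a second reduced word with the same crossings in the reverse order \cite[Example 3.8]{RR}. Use these as the orders in which the bundles cross in $x$ and in $y$.

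When a bundle $A$ descends through a bundle $B$, in $x$ let the wires of $A$ pass through $B$ one at a time, lowest first. In $y$ let the wires of $B$ pass through $A$ one at a time, highest first. A flat meeting at least three bundles is ordered oppositely by $x$ and $y$. The remaining flats lie in occurrences of $3412$ in two bundles. There $42$ precedes $31$ in $x$ and follows it in $y$, as required.

Next we check the two operations. Dahlberg and Kim \cite[Section 3]{DK} proved that
\[
\diam(G(u\oplus v))=\diam(G(u))+\diam(G(v))+\ell(u)\ell(v).
\]
The quantity $|L_2|-N_{3412}$ satisfies the same recursion. Inserting a wire that crosses all others creates no occurrence of $3412$, and by Proposition~\ref{prop:generic} it adds the same amount to the diameter and to $|L_2|$. So equality holds throughout $\mc C$.

Now suppose that $U(w)=0$. The four patterns in $U$ are exactly those whose inversion graph is a triangle with a pendant edge. Olariu \cite{olariu} proved that a connected graph with no such induced subgraph is triangle-free or complete multipartite. The components of the inversion graph of $w$ are its indecomposable direct summands. A triangle-free summand avoids $321$. In a complete multipartite summand each part is increasing and is inverted with every other entry, so the summand is a skew sum of identities. Hence $w\in\mc C$.

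Finally, $\id_{a_1}\ominus\cdots\ominus\id_{a_k}$ has $e_2$ inversions, $e_3$ occurrences of $321$, and $\sum_{i<j}\binom{a_i}2\binom{a_j}2$ occurrences of $3412$. The number of pairs of inversions sharing a wire is $3e_3+\sum_i\binom{a_i}2(n-a_i)$. This gives the stated formula.
\end{proof}

\begin{remark}
In Case 1 the graph $G(w)$ is the graph of linear extensions of a poset, and the statement is an instance of the known formula for posets of dimension two (see \cite{FM}). If commutation moves are not counted, the diameter is $N_{321}(w)$ for every permutation \cite{GMS}, although computing individual distances in that setting is NP-hard \cite{marc}.
\end{remark}

\section{Comments on the remaining cases}\label{sec:comments}

The proof of Theorem~\ref{thm:criterion} measures cost against all pairs of inversions, including pairs that share a wire and do not form a flat. This is the source of the term $\ell D$, and \eqref{eq:RR} follows only when the gain in Proposition~\ref{prop:gain} outweighs it. Some hypothesis is needed for such a gain: $w_0$ satisfies \eqref{eq:RR} with equality, and its wires form a single $2$-thin set. The constant $c$ in Theorem~\ref{thm:almost-all} is also far too small to give \eqref{eq:GG} for almost all permutations.

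The proof of Theorem~\ref{thm:patterns} counts flats exactly, but the term $U(w)$ cannot be dropped from Proposition~\ref{prop:four}. For $w=4132$ and the word $x$ that begins with the crossing $32$, the left side of that proposition is $5$, while $2|L_2(w)|=4$. Since $4132\in\mc C$, this shows a limit of the averaging and not a failure of \eqref{eq:GG}.

\end{document}
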